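\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Theox}{Theorem}
\renewcommand{\theTheox}{\Alph{Theox}}
\theoremstyle{definition}
\newtheorem{Remark}[Def]{Remark}
\newtheorem{Example}[Def]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rb}{\overline{R}}

\title{Stratified algebras, projective ideals and Iwanaga--Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Cruz and Koenig have shown that a standardly stratified Iwanaga--Gorenstein algebra is properly stratified. We give a short proof that starts from the definitions and uses neither derived categories nor tilting theory. The main step is to multiply a projective resolution of the dual of the algebra by a primitive idempotent and then to count dimensions.
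\end{abstract}

\section{Introduction}

Standardly stratified algebras \cite{CPS,ADL} extend the theory of quasi-hereditary algebras to algebras of infinite global dimension. One feature lost in this extension is left-right symmetry: the left regular module may have a standard filtration while the right regular module has none. Algebras for which both filtrations exist are called properly stratified \cite{Dlab}. Cruz and Marczinzik \cite{CM} studied the properly stratified algebras that are Iwanaga--Gorenstein, and Chen, Cruz and Koenig \cite[Theorem 4.1]{CCK} recently found that the Iwanaga--Gorenstein condition by itself restores the symmetry.

\begin{Theox}[\bf Comparison Theorem \ref{main}]\label{A}
For a finite dimensional Iwanaga--Gorenstein algebra over a field, and any fixed ordering of a complete set of pairwise orthogonal primitive idempotents, being left standardly stratified, being right standardly stratified and being properly stratified are equivalent conditions.
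\end{Theox}

We know of two earlier proofs. The one in \cite{CCK} describes standardly stratified algebras by half recollements of bounded derived categories and extends these to full recollements. To verify the hypotheses of the extension step, it uses the characteristic tilting module \cite{AHLU1} and the finiteness of the finitistic dimension of standardly stratified algebras \cite{AHLU2}. The other proof is due to Tsukamoto \cite{Tsu}, who characterises the characteristic tilting modules among all tilting modules by a triangularity condition. Theorem \ref{A} then follows because, over an Iwanaga--Gorenstein algebra, the dual of a characteristic tilting module is again one \cite[Corollary 4.9]{Tsu}.

The purpose of this article is to prove Theorem \ref{A} without any of these tools. Let $R$ be left standardly stratified and Iwanaga--Gorenstein, and let $e$ be the last idempotent. Multiplying a finite projective resolution of the dual of $R$ by $e$ shows that $Re$ is free over the local algebra $eRe$. A dimension count then shows that the ideal $ReR$, which is projective on the left, is also projective on the right, and induction applies to $R/ReR$. Nothing is assumed beyond the Krull--Schmidt theorem and basic facts on resolutions and $\Ext$. The closest earlier arguments are the proofs of \cite[Theorem 2.5]{CM} and \cite[Corollary 4.4]{CCK}; Remark \ref{credit} explains what is taken from them.

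Section 2 fixes notation and proves two well-known lemmas. Section 3 contains the proof of Theorem \ref{A}. In Section 4, a family of triangular matrix algebras illustrates the role of the hypotheses.

\section{Stratified algebras and local algebras}

\paragraph{General conventions}
All algebras and modules are finite dimensional over an arbitrary field $k$. We write $\dim=\dim_k$ and $D=\Hom_k(-,k)$, and $\id$ denotes injective dimension. An algebra $R$ is \emph{Iwanaga--Gorenstein} if both $\id({}_RR)$ and $\id(R_R)$ are finite.

\subsection{Standard filtrations}

Let $e_1<\dots<e_n$ be an ordered complete set of pairwise orthogonal primitive idempotents of $R$. The left and right \emph{standard modules} are
\[
\Delta(i)=Re_i/R(e_{i+1}+\dots+e_n)Re_i,\qquad
\Delta_{\rm op}(i)=e_iR/e_iR(e_{i+1}+\dots+e_n)R .
\]
For a family $\Theta$ of modules, $\F(\Theta)$ is the class of modules having a finite filtration with factors in $\Theta$.

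\begin{Def}
With respect to the given ordering, $R$ is \emph{left standardly stratified} if ${}_RR\in\F(\Delta)$, \emph{right standardly stratified} if $R_R\in\F(\Delta_{\rm op})$, and \emph{properly stratified} if both conditions hold.
\end{Def}

We do not require $R$ to be basic, so some standard modules may be zero. The zero algebra, for which $n=0$, is properly stratified.

The image of each $e_i$ in $R/Re_nR$ is zero or primitive, since a nonzero quotient of the local algebra $e_iRe_i$ is local. We equip $R/Re_nR$ with the nonzero images, in the induced order. Apart from zero modules, its left standard modules are then $\Delta(1),\dots,\Delta(n-1)$. This leads to the usual recursive description of standardly stratified algebras; compare \cite[Lemma 1.6]{CM}.

\begin{Lem}\label{recursion}
Let $e=e_n$ and $J=ReR$. Then $R$ is left standardly stratified if and only if ${}_RJ\cong(Re)^m$ for some $m$ and $R/J$ is left standardly stratified. The same holds on the right, with $eR$ in place of $Re$.
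\end{Lem}

\begin{proof}
The conditions are sufficient because $\Delta(n)=Re$.

For the converse, we claim that each $M\in\F(\Delta)$ has a submodule $U\cong(Re)^m$, for some $m\geq0$, with $M/U\in\F(\Delta(1),\dots,\Delta(n-1))$. Let $M'\subseteq M$ be the last step of a filtration, with $M/M'\cong\Delta(i)$, and choose $U'\subseteq M'$ by induction on the length of the filtration. If $i<n$, take $U=U'$. If $i=n$, then $M\cong M'\oplus Re$ since $Re$ is projective, and we take $U=U'\oplus Re$.

Apply the claim to $M=R$. From $e(R/U)=0$ we get $J\subseteq U$, and from $U=ReU$ we get $U\subseteq J$. So $U=J$, as required. For right modules, pass to $R\opp$.
\end{proof}

\subsection{Modules over local algebras}

The second lemma is also classical; see for instance \cite[Lemma 2.1]{CM}.

\begin{Lem}\label{local}
Over a local algebra $E$, every module of finite projective dimension is free.
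\end{Lem}

\begin{proof}
Projective $E$-modules are free. Let $N$ be the radical of $E$, and choose $s\geq0$ with $N^s\neq0=N^{s+1}$. In a minimal projective resolution of finite length $d\geq1$, the nonzero free module $P_d$ would embed into $NP_{d-1}$. This is impossible, as $N^s$ annihilates $NP_{d-1}$ but not $P_d$.
\end{proof}

\section{Gorenstein stratified algebras}

In this section we prove the theorem of Chen, Cruz and Koenig.

\begin{Theo}\label{main}
Let $R$ be Iwanaga--Gorenstein. With respect to any fixed ordering $e_1<\dots<e_n$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $R$ is properly stratified.
\item $R$ is left standardly stratified.
\item $R$ is right standardly stratified.
\end{enumerate}
\end{Theo}

In view of Lemma \ref{recursion}, two facts are needed: projectivity of $Re_nR$ passes from the left to the right, and finite self-injective dimension passes from $R$ to $R/Re_nR$. Both concern a single ideal.

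\begin{Prop}\label{key}
Let $R$ be an algebra with $\id(R_R)<\infty$ and let $e$ be a primitive idempotent. Put $J=ReR$ and $\Rb=R/J$, and suppose that ${}_RJ\cong(Re)^m$ for some $m$. Then:
\begin{enumerate}[label=(\alph*)]
\item $J_R\cong(eR)^l$ for some $l$;
\item $\id(\Rb_{\Rb})<\infty$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) The algebra $E=eRe$ is local, and $eR=eJ\cong E^m$ as left $E$-modules. Hence the exact functor $M\mapsto eM$ sends projective left $R$-modules to projective left $E$-modules. Since $\id(R_R)<\infty$, the left $R$-module $DR$ has a finite projective resolution. Therefore so has the left $E$-module $e(DR)\cong D(Re)$. By Lemma \ref{local}, $D(Re)\cong E^l$ for some $l$. Dualising gives
\[
E\oplus(1-e)Re=Re\cong(DE)^l
\]
as right $E$-modules. Both $E$ and $DE$ are indecomposable, so $E\cong DE$ by the Krull--Schmidt theorem. Thus $Re$ is a free right $E$-module, with a basis $y_1,\dots,y_l$.

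It follows that $J=(Re)R=y_1eR+\dots+y_leR$, so there is a surjection $(eR)^l\to J$ of right $R$-modules. It is an isomorphism because
\[
\dim J=m\dim Re=ml\dim E=l\dim eR .
\]

(b) All modules are now right modules. By (a), the exact sequence
\[
0\longrightarrow J\longrightarrow R\longrightarrow\Rb\longrightarrow0
\]
is a projective resolution of $\Rb_R$. Projective modules have finite injective dimension by assumption, so $\Rb_R$ has a finite injective resolution $I^\bullet$. Moreover, $\Hom_R(J,\Rb)\cong(\Rb e)^l=0$, so the same sequence shows that $\Ext^i_R(\Rb,\Rb)=0$ for all $i>0$. Hence $\Hom_R(\Rb,I^\bullet)$ is a finite resolution of the $\Rb$-module $\Hom_R(\Rb,\Rb)\cong\Rb$. Its terms are injective over $\Rb$, since the functor $\Hom_{\Rb}(-,\Hom_R(\Rb,I^j))\cong\Hom_R(-,I^j)$ is exact on $\Rb$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $n$ that a left standardly stratified algebra $R$ with $\id(R_R)<\infty$ is right standardly stratified. For $n=0$ there is nothing to prove. Let $n\geq1$, $e=e_n$ and $J=ReR$. By Lemma \ref{recursion}, ${}_RJ\cong(Re)^m$ and $R/J$ is left standardly stratified. By Proposition \ref{key}(b) and induction, $R/J$ is right standardly stratified. By Proposition \ref{key}(a) and Lemma \ref{recursion}, so is $R$.

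This proves (b) $\Rightarrow$ (c). Applying it to the Iwanaga--Gorenstein algebra $R\opp$ gives (c) $\Rightarrow$ (b), and (a) is the conjunction of (b) and (c).
\end{proof}

\begin{Remark}\label{credit}
The idea of transporting a finite resolution to the local algebra $eRe$ comes from the proof of \cite[Theorem 2.5]{CM}, where the resolution consists of summands of the characteristic tilting module. A version with a projective resolution appears in the proof of \cite[Corollary 4.4]{CCK}. Both arguments resolve the single indecomposable injective module belonging to $e$ and conclude that $eRe$ is self-injective. The additional observation here is that resolving all of $DR$ determines the whole $eRe$-module $Re$, and that this is enough to change sides.

The relation between projectivity of $Re$ over $eRe$ and of $ReR$ over $R$ is known. It is usually derived from the multiplication map $Re\otimes_{eRe}eR\to ReR$; see \cite{DR} for heredity ideals, and \cite[Corollary 3.6]{CCK}. The dimension count takes the place of that argument.

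Part (b) of Proposition \ref{key} is an instance of the comparison of resolutions over $R$ and $R/J$ in \cite{APT}, which also drives the inductions in \cite{CM} and \cite{CCK}. Our induction involves only the condition $\id(R_R)<\infty$. So we never have to deduce the Iwanaga--Gorenstein property from its one-sided form, which is what \cite{AHLU2} is used for in \cite{CCK}.
\end{Remark}

\section{Examples}

Let $E$ be an algebra and $M$ a right $E$-module, and put
\[
R=\begin{pmatrix}k&M\\0&E\end{pmatrix},\qquad
e_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
e=e_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Then $J=ReR=Re$ is projective on the left, and $R/J\cong k$. On the right, $J\cong M\oplus E$, where $R$ acts through its quotient $E\cong eR$. Hence $J_R$ is projective exactly when $M_E$ is.

\begin{Example}
Take $E=k[x]/(x^2)$ and $M=k$; this is the algebra of \cite[Example 2.2]{CCK}. By Lemma \ref{recursion}, it is left but not right standardly stratified for $e_1<e_2$, although $eRe$ and $R/J$ are self-injective. So self-injectivity of $eRe$, which is what the single injective module in Remark \ref{credit} provides, does not suffice to change sides.
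\end{Example}

\begin{Example}
Take for $E$ the path algebra of $\bullet\to\bullet$ and for $M$ its non-projective simple right module. The quiver of $R$ has no oriented cycles, so $R$ has finite global dimension, but $J_R$ is not projective. Thus Proposition \ref{key}(a) can fail when $e$ is not primitive.
\end{Example}

\bigskip
\noindent{\bf AI Declaration.} This article was written by an AI system.

{\footnotesize
\begin{thebibliography}{AHLU00b}

\bibitem[ADL98]{ADL}
I.~\'Agoston, V.~Dlab and E.~Luk\'acs, Stratified algebras, \emph{C. R. Math. Acad. Sci. Soc. R. Can.} \textbf{20} (1998), 22--28.

\bibitem[AHLU00a]{AHLU1}
I.~\'Agoston, D.~Happel, E.~Luk\'acs and L.~Unger, Standardly stratified algebras and tilting, \emph{J. Algebra} \textbf{226} (2000), 144--160.

\bibitem[AHLU00b]{AHLU2}
I.~\'Agoston, D.~Happel, E.~Luk\'acs and L.~Unger, Finitistic dimension of standardly stratified algebras, \emph{Comm. Algebra} \textbf{28} (2000), 2745--2752.

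\bibitem[APT92]{APT}
M.~Auslander, M.~I.~Platzeck and G.~Todorov, Homological theory of idempotent ideals, \emph{Trans. Amer. Math. Soc.} \textbf{332} (1992), 667--692.

\bibitem[CCK26]{CCK}
Y.~Chen, T.~Cruz and S.~Koenig, Stratified algebras, stratifying recollements and Iwanaga--Gorenstein algebras, preprint (2026), arXiv:2611.41394.

\bibitem[CPS96]{CPS}
E.~Cline, B.~Parshall and L.~Scott, Stratifying endomorphism algebras, \emph{Mem. Amer. Math. Soc.} \textbf{124} (1996), no.~591.

\bibitem[CM21]{CM}
T.~Cruz and R.~Marczinzik, On properly stratified Gorenstein algebras, \emph{J. Pure Appl. Algebra} \textbf{225} (2021), 106757; arXiv:2101.11899.

\bibitem[Dla00]{Dlab}
V.~Dlab, Properly stratified algebras, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{331} (2000), 191--196.

\bibitem[DR89]{DR}
V.~Dlab and C.~M.~Ringel, Quasi-hereditary algebras, \emph{Illinois J. Math.} \textbf{33} (1989), 280--291.

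\bibitem[Tsu26]{Tsu}
M.~Tsukamoto, Standardly stratified structures from tilting modules, preprint (2026), arXiv:2610.39805.

\end{thebibliography}
}

\end{document}
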